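\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\zz}{\bm{\mathfrak{z}}}
\newcommand{\wh}{\widehat}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Higher Depth False Modular Forms from Ordinary Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

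\begin{abstract}
Bringmann, Kaszian, Milas, and Nazaroglu constructed modular completions of false theta functions of any rank and showed that they give false modular forms of higher depth. We give a short proof of their theorem. The completion is written as a single integral of an ordinary Jacobi theta function over its elliptic variable, and the integrand itself obeys the required transformation laws. Convergence and modularity then need no iterated integrals and no Fourier transform of an error function.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Inserting sign functions into the theta series of a positive definite lattice produces a \emph{false theta function}. Such series occur as characters of vertex algebras \cite{CM} and in the study of quantum invariants of $3$-manifolds \cite{LZ}, and in general they are not modular. Guided by Zwegers' work on indefinite theta functions \cite{Zw}, Bringmann and Nazaroglu \cite{BN} restored modularity in the case of one sign, at the cost of a second variable $w$ in the upper half-plane $\HH$. Together with Kaszian and Milas, they went on to treat rank two \cite{BKMN1} and then any rank and any number of signs \cite{BKMN2}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{BKMN2}.

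We first recall the spaces defined there. Throughout, $e(x):=e^{2\pi ix}$, $q:=e(\tau)$, and square roots are principal, with arguments taken in $(-\pi,\pi]$. For distinct $\tau,w\in\HH$ and $\gamma=\pmat{a&b\\c&d}\in\SL_2(\Z)$, put
\[
\sigma:=\sqrt{i(w-\tau)},\qquad
\chi_{\tau,w}(\gamma):=\sqrt{\frac{i(w-\tau)}{(c\tau+d)(cw+d)}}\,\frac{\sqrt{c\tau+d}\,\sqrt{cw+d}}{\sqrt{i(w-\tau)}}\in\{\pm1\}.
\]
We write $S:=\pmat{0&-1\\1&0}$, $T:=\pmat{1&1\\0&1}$, and $\chi_{\tau,w}:=\chi_{\tau,w}(S)$. Let $\wh\FF^0_\kappa=\MM_\kappa$ be the space of modular forms of weight $\kappa$, where subgroups and vector-valued multiplier systems are allowed. For $r\ge1$, a function $\wh f(\tau,w)$ lies in $\wh\FF^r_\kappa$ if the following hold for some $\varepsilon\in\{0,1\}$.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item The function $\sigma^\varepsilon\wh f$ is holomorphic for $w\neq\tau$.
\item We have $\wh f(\gamma\tau,\gamma w)=\chi_{\tau,w}(\gamma)^\varepsilon(c\tau+d)^\kappa\rho(\gamma)\wh f(\tau,w)$ for a multiplier system $\rho$. As for $\MM_\kappa$, components of vector-valued solutions are allowed.
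\item The limit $f(\tau):=\lim_{w\to\tau+i\infty}\wh f(\tau,w)$ along the vertical line exists and is holomorphic.
\item There are finitely many $s_j$, $\wh f_j\in\wh\FF^{r-1}_{\kappa+s_j}$, and $h_j\in\MM_{2+s_j}$ with
\[
\frac{\partial}{\partial w}\wh f(\tau,w)=\sum_j(i(w-\tau))^{s_j}\wh f_j(\tau,w)h_j(w).
\]
\end{enumerate}
One then calls $f$ a \emph{false modular form} of \emph{weight} $\kappa$ and \emph{depth} $r$, with \emph{completion} $\wh f$. As in \cite{BKMN2}, the depth is not required to be minimal.

Next let $V$ be a real vector space of dimension $n$ with a positive definite symmetric bilinear form $B$, extended bilinearly to $V_\CC:=V\otimes\CC$. Put $Q(\bm x):=\frac12B(\bm x,\bm x)$ and let $d\bm y$ be the Euclidean measure of $B$, so that $\int_Ve^{-2\pi Q(\bm y)}d\bm y=1$. For a tuple $M=(\bm m_1,\dots,\bm m_r)$ of linearly independent vectors in $V$, the \emph{generalized error function} of \cite{ABMP,Na} is
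\[
E_M(\bm x):=\int_Vg_M(\bm y)e^{-2\pi Q(\bm y-\bm x)}d\bm y\quad(\bm x\in V_\CC),
\qquad\text{where}\quad
g_M(\bm y):=\prod_{j=1}^r\sgn(B(\bm m_j,\bm y))
\]
and $\sgn(0):=0$. For $J\subseteq[r]:=\{1,\dots,r\}$ we set $M_J:=(\bm m_j)_{j\in J}$.

Let $\Lambda\subset V$ be an integral lattice of rank $n$ with dual $\Lambda^*$. Fix a \emph{characteristic vector} $\bm\ell\in\Lambda$, meaning that $Q(\bm n)+\frac12B(\bm\ell,\bm n)\in\Z$ for all $\bm n\in\Lambda$. For $\bm\mu\in\Lambda^*/\Lambda$ and $\bm z,\zz\in V_\CC$, the false theta function and its completion are
\begin{align}
F_{\bm\mu}(\tau)&:=\sum_{\bm n\in\Lambda+\bm\mu+\frac{\bm\ell}2}g_M(\bm n)e^{\pi iB(\bm n,\bm\ell)}q^{Q(\bm n)},\notag\\
\wh\Psi_{\bm\mu}(\bm z,\zz;\tau,w)&:=\sum_{\bm n\in\Lambda+\bm\mu+\frac{\bm\ell}2}
E_M\left(-i\sigma\left(\bm n+\frac{\zz-\bm z}{w-\tau}\right)\right)q^{Q(\bm n)}e\left(B\left(\bm n,\bm z+\tfrac{\bm\ell}2\right)\right).\label{eq:Psi}
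\end{align}
We abbreviate $\wh\Psi_{\bm\mu}(\tau,w):=\wh\Psi_{\bm\mu}(\bm0,\bm0;\tau,w)$, and we write $\wh\Psi_{\Lambda,\bm\mu,\bm\ell,M}$ when the data vary. The following is \cite[Theorem 1.1]{BKMN2}, with the convergence statement and the correction terms made explicit.

\begin{thm}[Bringmann--Kaszian--Milas--Nazaroglu]\label{thm:main}
For $w\ne\tau$, the series \eqref{eq:Psi} converges absolutely and locally uniformly, and $\sigma^r\wh\Psi_{\bm\mu}$ is holomorphic in $(\bm z,\zz,\tau,w)$.
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]
\item If $\bm m,\bm r\in\Lambda$, then
\[
\wh\Psi_{\bm\mu}(\bm z+\bm m\tau+\bm r,\zz+\bm mw+\bm r;\tau,w)
=(-1)^{2Q(\bm m+\bm r)}q^{-Q(\bm m)}e(-B(\bm m,\bm z))\wh\Psi_{\bm\mu}(\bm z,\zz;\tau,w).
\]
\item The generators $T$ and $S$ act by
\begin{align*}
\wh\Psi_{\bm\mu}(\bm z,\zz;\tau+1,w+1)&=e\left(Q\left(\bm\mu+\tfrac{\bm\ell}2\right)\right)\wh\Psi_{\bm\mu}(\bm z,\zz;\tau,w),\\
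\wh\Psi_{\bm\mu}\left(\frac{\bm z}\tau,\frac{\zz}w;-\frac1\tau,-\frac1w\right)
&=\chi_{\tau,w}^r\frac{(-i\tau)^{\frac n2}e^{-\pi iQ(\bm\ell)}}{\sqrt{|\Lambda^*/\Lambda|}}\,e\left(\frac{Q(\bm z)}\tau\right)
\sum_{\bm\nu\in\Lambda^*/\Lambda}e(-B(\bm\mu,\bm\nu))\wh\Psi_{\bm\nu}(\bm z,\zz;\tau,w).
\end{align*}
\item The boundary value differs from $F_{\bm\mu}$ by false theta functions with fewer signs:
\begin{equation}\label{eq:limit}
\lim_{w\to\tau+i\infty}\wh\Psi_{\bm\mu}(\tau,w)=F_{\bm\mu}(\tau)
+\sum_{\emptyset\ne J\subseteq[r]}E_{M_J}(\bm0)
\sum_{\substack{\bm n\in\Lambda+\bm\mu+\frac{\bm\ell}2\\B(\bm m_j,\bm n)=0\ (j\in J)}}
g_{M_{[r]\setminus J}}(\bm n)e^{\pi iB(\bm n,\bm\ell)}q^{Q(\bm n)}.
\end{equation}
When $\bm m_1,\dots,\bm m_r\in\Lambda$, it is a false modular form of weight $\frac n2$ and depth $r$, and $\wh\Psi_{\bm\mu}(\tau,w)$ is its completion.
\end{enumerate}
\end{thm}

The proof in \cite{BKMN2} expands $E_M$ into iterated integrals, indexed by the $r!$ orderings of $M$ and built from their Gram--Schmidt bases. This expansion is used to bound the summand of \eqref{eq:Psi} and its derivatives. Poisson summation is then applied, which requires the Fourier transform of the summand. That transform is computed for $r=1$ in \cite[Lemma 2.1]{BN}, and its generalization is stated in \cite{BKMN2}.

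We replace all of these steps by one formula. It involves only the ordinary theta function
\[
\Theta_{\bm\mu}(\bm u;w):=\sum_{\bm n\in\Lambda+\bm\mu+\frac{\bm\ell}2}e\left(Q(\bm n)w+B\left(\bm n,\bm u+\tfrac{\bm\ell}2\right)\right),
\]
taken at the second modular variable $w$. For $\bm y\in V$, define
\begin{equation}\label{eq:K}
\lambda:=\sqrt{\frac{w-\bar\tau}{\tau-\bar\tau}},\qquad
\bm u:=\zz-\sigma\lambda\bm y,\qquad
K_{\bm\mu}(\bm y;\bm z,\zz;\tau,w):=\lambda^n\,e\left(\frac{Q(\bm z-\bm u)}{w-\tau}\right)\Theta_{\bm\mu}(\bm u;w).
\end{equation}

\begin{thm}\label{thm:integral}
For all $\bm z,\zz\in V_\CC$ and all distinct $\tau,w\in\HH$, we have
\[
\wh\Psi_{\bm\mu}(\bm z,\zz;\tau,w)=\int_Vg_M(\bm y)K_{\bm\mu}(\bm y;\bm z,\zz;\tau,w)\,d\bm y.
\]
The series on the left and the integral on the right converge absolutely and locally uniformly.
\end{thm}

The kernel $K_{\bm\mu}$ does not depend on $M$. It inherits the transformation laws of $\Theta_{\bm\mu}$ at each point $\bm y$, up to replacing $\bm y$ by $\chi_{\tau,w}(\gamma)\bm y$. Parts (1) and (2) of Theorem \ref{thm:main} follow by integration, and the factor $\chi_{\tau,w}^r$ records the parity of $g_M$.

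Several ingredients come from earlier work. The introduction of \cite{BN} motivates the completion by viewing it as a superposition of Gaussians, and Theorem \ref{thm:integral} can be read as a precise form of that picture. In indefinite signature, Kudla \cite{Ku} and Funke and Kudla \cite{FK} also obtain completions by integrating a modular theta kernel, in their case over a region of the symmetric space. Rotating a Gaussian integral is a standard device, and the covariance of the exponential factor in \eqref{eq:K} is Appell's symmetry of the heat equation \cite{Ap}. For part (3) we keep the strategy of \cite{BKMN2}, and we prove the derivative formula that it needs by Nazaroglu's integration by parts \cite[Lemma 3.5 and Proposition 3.6]{Na}. To our knowledge, Theorem \ref{thm:integral} and the resulting proofs of convergence and modularity are new. A different approach, due to Murakami \cite{Mu}, gives transformation formulas for the uncompleted series by means of a Poisson summation formula with signs.

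Section \ref{sec:error} contains the two facts about $E_M$ that we use, and Section \ref{sec:proofs} contains the proofs of both theorems. The only modular input is the classical transformation law of $\Theta_{\bm\mu}$.

\section{Two Properties of Generalized Error Functions}\label{sec:error}

Since $g_M$ is bounded and $g_M(-\bm y)=(-1)^rg_M(\bm y)$, the function $E_M$ is entire and satisfies $E_M(-\bm x)=(-1)^rE_M(\bm x)$. Our first lemma says that its domain of integration may be rotated.

\begin{lem}\label{lem:rotate}
If $\bm x\in V_\CC$ and $\lambda\in\CC\setminus\{0\}$ with $|\arg\lambda|<\frac\pi4$, then
\[
E_M(\bm x)=\lambda^n\int_Vg_M(\bm y)e^{-2\pi Q(\lambda\bm y-\bm x)}d\bm y.
\]
\end{lem}

\begin{proof}
For $\lambda>0$, substitute $\bm y\mapsto\lambda\bm y$ in the definition and use $g_M(\lambda\bm y)=g_M(\bm y)$. The right-hand side is holomorphic in $\lambda$ on the sector, because $\re(\lambda^2)>0$ there. The identity theorem finishes the proof.
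\end{proof}

The second lemma is needed only for the depth. Let $\wh{\bm m}_k:=\bm m_k/\sqrt{2Q(\bm m_k)}$, and let $p_k$ be the orthogonal projection onto the hyperplane $V_k:=\bm m_k^\perp$. The tuple $M_k:=(p_k\bm m_j)_{j\ne k}$ is linearly independent in $V_k$, and we form $E_{M_k}$ on that space.

\begin{lem}\label{lem:derivative}
If $\bm x\in V$ and $t\in\CC$, then
\[
\frac d{dt}E_M(t\bm x)=2\sum_{k=1}^rB(\wh{\bm m}_k,\bm x)\,e^{-2\pi t^2Q(\bm x-p_k\bm x)}E_{M_k}(t\,p_k\bm x).
\]
\end{lem}

\begin{proof}
Both sides are entire in $t$, so we may take $t$ real. With $\phi(\bm y):=e^{-2\pi Q(\bm y-t\bm x)}$, the left-hand side is $-\int_Vg_M\operatorname{div}(\phi\,\bm x)\,d\bm y$. Apply the divergence theorem on each of the $2^r$ cones cut out by $V_1,\dots,V_r$. On each cone $g_M$ is constant, and there is no contribution from infinity since $\phi$ is a Gaussian. Across $V_k$, in the direction of the unit normal $\wh{\bm m}_k$, the function $g_M$ jumps by $2g_{M_k}$. We therefore obtain
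\[
2\sum_{k=1}^rB(\wh{\bm m}_k,\bm x)\int_{V_k}g_{M_k}(\bm y)\phi(\bm y)\,d\bm y.
\]
It remains to insert $Q(\bm y-t\bm x)=Q(\bm y-t\,p_k\bm x)+t^2Q(\bm x-p_k\bm x)$, which holds for $\bm y\in V_k$.
\end{proof}

\section{Higher Depth False Theta Functions as Theta Integrals}\label{sec:proofs}

We begin with the integral formula. Write $\tau=\tau_1+i\tau_2$ and $w_2:=\im(w)$.

\begin{proof}[Proof of Theorem \ref{thm:integral}]
The definition of $\lambda$ gives
\[
\re\left(\lambda^2\right)=\frac{w_2+\tau_2}{2\tau_2}>0,\qquad
(\sigma\lambda)^2=\frac{(w-\tau_1)^2+\tau_2^2}{2\tau_2}.
\]
In particular $|\arg\lambda|<\frac\pi4$, so Lemma \ref{lem:rotate} applies. Take $\bm x=-i\sigma(\bm n+\frac{\zz-\bm z}{w-\tau})$. Since $\sigma^2=i(w-\tau)$, we have $\bm x-\lambda\bm y=-i\sigma(\bm n+\frac{\bm u-\bm z}{w-\tau})$, and hence
\[
e^{-2\pi Q(\lambda\bm y-\bm x)}=e\left(Q(\bm n)(w-\tau)+B(\bm n,\bm u-\bm z)+\frac{Q(\bm z-\bm u)}{w-\tau}\right).
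\]
The term of \eqref{eq:Psi} indexed by $\bm n$ is therefore
\begin{equation}\label{eq:term}
\lambda^n\int_Vg_M(\bm y)\,e\left(\frac{Q(\bm z-\bm u)}{w-\tau}+Q(\bm n)w+B\left(\bm n,\bm u+\tfrac{\bm\ell}2\right)\right)d\bm y.
\end{equation}
Summing over $\bm n$ under the integral sign gives the formula, so we only have to justify this interchange.

The exponential in \eqref{eq:term} has absolute value $e^{-2\pi P(\bm n,\bm y)}$, where $P$ is a real polynomial of degree two on $V\times V$ with quadratic part
\begin{equation}\label{eq:form}
w_2Q(\bm n)-\im(\sigma\lambda)B(\bm n,\bm y)+\re\left(\lambda^2\right)Q(\bm y).
\end{equation}
For any $\zeta\in\CC$ we have $2(\im\zeta)^2=|\zeta^2|-\re(\zeta^2)$. By the triangle inequality, the right-hand side does not increase when a positive number is added to $\zeta^2$. Taking $\zeta=w-\tau_1$ and adding $\tau_2^2$, we find
\[
(\im(\sigma\lambda))^2\le\frac{w_2^2}{2\tau_2}<w_2\re\left(\lambda^2\right).
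\]
Thus \eqref{eq:form} is positive definite. The quantities $w_2$, $|\im(\sigma\lambda)|$, and $\re(\lambda^2)$ are continuous in $(\tau,w)$, and the other coefficients of $P$ are locally bounded for $w\ne\tau$. On a compact set of parameters, the integrand of \eqref{eq:term} is hence at most $Ce^{-\delta(Q(\bm n)+Q(\bm y))}$ in absolute value, with $C,\delta>0$. This proves the convergence statements, and Fubini's theorem allows the interchange.
\end{proof}

\begin{rem}
The rotation is what makes the formula hold everywhere. With $\lambda$ replaced by $1$, the form \eqref{eq:form} is positive definite only for $|w-\tau|<w_2+\tau_2$.
\end{rem}

We next recall the classical transformation laws of the vector $\bm\Theta:=(\Theta_{\bm\mu})_{\bm\mu\in\Lambda^*/\Lambda}$. For $\bm m,\bm r\in\Lambda$ and $\gamma=\pmat{a&b\\c&d}\in\SL_2(\Z)$, they read
\begin{align}
\bm\Theta(\bm u+\bm mw+\bm r;w)&=(-1)^{2Q(\bm m+\bm r)}e(-Q(\bm m)w-B(\bm m,\bm u))\,\bm\Theta(\bm u;w),\label{eq:ell}\\
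\bm\Theta\left(\frac{\bm u}{cw+d};\gamma w\right)&=(cw+d)^{\frac n2}\,e\left(\frac{cQ(\bm u)}{cw+d}\right)\rho(\gamma)\,\bm\Theta(\bm u;w).\label{eq:mod}
\end{align}
Here $\rho(\gamma)$ is a constant unitary matrix, given on the generators by\footnote{See for instance \cite[Theorem 4.1]{Bo} for even lattices. The normalization with $\bm\ell$ is checked as follows. Equation \eqref{eq:ell} comes from shifting $\bm n$ by $\bm m$, and the case $\gamma=T$ from $Q(\bm n)\equiv Q(\bm\mu+\frac{\bm\ell}2)\pmod 1$. Poisson summation for the Gaussian gives
\[
\Theta_{\bm\mu}\left(\tfrac{\bm u}w;-\tfrac1w\right)=\frac{(-iw)^{n/2}}{\sqrt{|\Lambda^*/\Lambda|}}\sum_{\bm k\in\Lambda^*}e\left(Q\left(\bm k+\tfrac{\bm\ell}2+\tfrac{\bm u}w\right)w-B\left(\bm k,\bm\mu+\tfrac{\bm\ell}2\right)\right),
\]
which is the case $\gamma=S$ because $B(\bm k,\bm\ell)\in\Z$. Finally, $S$ and $T$ generate $\SL_2(\Z)$.}
\begin{equation}\label{eq:rho}
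\rho(T)_{\bm\mu,\bm\nu}=\delta_{\bm\mu,\bm\nu}\,e\left(Q\left(\bm\mu+\tfrac{\bm\ell}2\right)\right),\qquad
\rho(S)_{\bm\mu,\bm\nu}=\frac{e^{-\frac{\pi in}4-\pi iQ(\bm\ell)}}{\sqrt{|\Lambda^*/\Lambda|}}\,e(-B(\bm\mu,\bm\nu)).
\end{equation}
The two extra factors in \eqref{eq:K} turn these automorphy factors in $(\bm u,w)$ into the same factors in $(\bm z,\tau)$.

\begin{prop}\label{prop:kernel}
Let $\bm K:=(K_{\bm\mu})_{\bm\mu\in\Lambda^*/\Lambda}$ and $\bm y\in V$.
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]
\item If $\bm m,\bm r\in\Lambda$, then
\[
\bm K(\bm y;\bm z+\bm m\tau+\bm r,\zz+\bm mw+\bm r;\tau,w)=(-1)^{2Q(\bm m+\bm r)}q^{-Q(\bm m)}e(-B(\bm m,\bm z))\,\bm K(\bm y;\bm z,\zz;\tau,w).
\]
\item If $\gamma=\pmat{a&b\\c&d}\in\SL_2(\Z)$ and $\chi:=\chi_{\tau,w}(\gamma)$, then
\[
\bm K\left(\chi\bm y;\frac{\bm z}{c\tau+d},\frac{\zz}{cw+d};\gamma\tau,\gamma w\right)
=(c\tau+d)^{\frac n2}\,e\left(\frac{cQ(\bm z)}{c\tau+d}\right)\rho(\gamma)\,\bm K(\bm y;\bm z,\zz;\tau,w).
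\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The shift replaces $\bm u$ by $\bm u+\bm mw+\bm r$ and $\bm z-\bm u$ by $\bm z-\bm u-(w-\tau)\bm m$. It therefore adds $Q(\bm m)(w-\tau)-B(\bm m,\bm z-\bm u)$ to $\frac{Q(\bm z-\bm u)}{w-\tau}$. Combining this with \eqref{eq:ell} gives the claim.

(2) Put $j_\xi:=c\xi+d$, and mark the quantities attached to the left-hand side with primes. From $\gamma\xi-\gamma\eta=(\xi-\eta)/(j_\xi j_\eta)$ we get
\[
\sigma'=\frac{\chi\sigma}{\sqrt{j_\tau}\sqrt{j_w}},\qquad\lambda'=\lambda\frac{\sqrt{j_\tau}}{\sqrt{j_w}}.
\]
The first equation is the definition of $\chi$. In the second, the two sides have the same square, are continuous and nonzero on $\HH\times\HH$, and equal $1$ at $w=\tau$, so they agree. It follows that
\[
\bm u'=\frac{\zz}{j_w}-\sigma'\lambda'\chi\bm y=\frac{\bm u}{j_w},\qquad
(\lambda')^nj_w^{\frac n2}=\lambda^nj_\tau^{\frac n2}.
\]
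Using $j_w-j_\tau=c(w-\tau)$, we also have
\[
\frac{Q(\bm z'-\bm u')}{w'-\tau'}
=\frac{\frac{j_w}{j_\tau}Q(\bm z)-B(\bm z,\bm u)+\frac{j_\tau}{j_w}Q(\bm u)}{w-\tau}
=\frac{Q(\bm z-\bm u)}{w-\tau}+\frac{cQ(\bm z)}{j_\tau}-\frac{cQ(\bm u)}{j_w}.
\]
Inserting the last three identities and \eqref{eq:mod} into \eqref{eq:K} gives the claim.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Convergence is part of Theorem \ref{thm:integral}. The entire function $(\sigma,\bm x)\mapsto\sigma^rE_M(-i\sigma\bm x)$ is even in $\sigma$, so it is an entire function of $(\sigma^2,\bm x)$. Hence every term of $\sigma^r\wh\Psi_{\bm\mu}$ is holomorphic for $w\ne\tau$, and so is the sum.

\smallskip
\noindent(1) Integrate Proposition \ref{prop:kernel} (1) against $g_M(\bm y)$ and use Theorem \ref{thm:integral}.

\smallskip
\noindent(2) Integrate Proposition \ref{prop:kernel} (2) against $g_M(\chi\bm y)=\chi^rg_M(\bm y)$. For $\wh{\bm\Psi}:=(\wh\Psi_{\bm\mu})_{\bm\mu}$ and every $\gamma\in\SL_2(\Z)$, this gives
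\begin{equation}\label{eq:general}
\wh{\bm\Psi}\left(\frac{\bm z}{c\tau+d},\frac{\zz}{cw+d};\gamma\tau,\gamma w\right)
=\chi_{\tau,w}(\gamma)^r(c\tau+d)^{\frac n2}\,e\left(\frac{cQ(\bm z)}{c\tau+d}\right)\rho(\gamma)\,\wh{\bm\Psi}(\bm z,\zz;\tau,w).
\end{equation}
By \eqref{eq:rho}, the cases $\gamma=T$ and $\gamma=S$ are the stated formulas.

\smallskip
\noindent(3) If $w=\tau+it^2$ with $t>0$, then $-i\sigma=t$. For $\bm n\in V$, the number
\[
E_M(t\bm n)=\int_Vg_M(\bm y+t\bm n)e^{-2\pi Q(\bm y)}d\bm y
\]
has absolute value at most $1$. Let $J:=\{j:B(\bm m_j,\bm n)=0\}$. As $t\to\infty$, we have $g_M(\bm y+t\bm n)\to g_{M_J}(\bm y)g_{M_{[r]\setminus J}}(\bm n)$. Dominated convergence, first in $\bm y$ and then in $\bm n$, gives \eqref{eq:limit}. Note here that $\bm n$ contributes nothing for any other subset of $[r]$, since $\sgn(0)=0$.

Now assume that $\bm m_1,\dots,\bm m_r\in\Lambda$. We show that $\wh\Psi_{\bm\mu}(\tau,w)\in\wh\FF^r_{n/2}$ by induction on $r$, for all lattices at once. For $r=0$ the function is $\Theta_{\bm\mu}(\bm0;\tau)\in\MM_{n/2}$. Let $r\ge1$ and $\varepsilon\equiv r\pmod2$. Conditions (a), (b), and (c) follow from the first paragraph, \eqref{eq:general}, and \eqref{eq:limit}, respectively. For (d), we differentiate termwise on a local branch of $\sigma$. Lemma \ref{lem:derivative} with $t=-i\sigma$, for which $t^2=-i(w-\tau)$ and $\frac{dt}{dw}=\frac1{2\sigma}$, yields
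\begin{equation}\label{eq:dw}
\frac\partial{\partial w}\wh\Psi_{\bm\mu}(\tau,w)=\frac1\sigma\sum_{\bm n\in\Lambda+\bm\mu+\frac{\bm\ell}2}\ \sum_{k=1}^r
e^{\pi iB(\bm n,\bm\ell)}B(\wh{\bm m}_k,\bm n)\,e(Q(\bm n-p_k\bm n)w)\,E_{M_k}(-i\sigma p_k\bm n)\,q^{Q(p_k\bm n)}.
\end{equation}

Fix $k$. Consider the orthogonal even lattices $L_k':=2\Z\bm m_k$ and $L_k:=2(\Lambda\cap V_k)$, and put $N_k:=2B(\bm m_k,\bm m_k)$. For $\bm v\in\Lambda$ we have $N_kp_k\bm v=N_k\bm v-2B(\bm m_k,\bm v)\bm m_k\in L_k$. Hence the vectors of $N_kM_k$ lie in $L_k$, and
\[
N_k\Lambda\subseteq L_k'\oplus L_k\subseteq2\Lambda.
\]
By the first inclusion, $\Lambda+\bm\mu+\frac{\bm\ell}2$ is a finite disjoint union of cosets $(L_k'+\bm\alpha)\oplus(L_k+\bm\beta)$ with $\bm\alpha\in\R\bm m_k$ and $\bm\beta\in V_k$. By the second, $e^{\pi iB(\bm n,\bm\ell)}$ is constant on each coset, and $\bm\alpha+\bm\beta\in(2\Lambda)^*$ forces $\bm\alpha\in(L_k')^*$ and $\bm\beta\in L_k^*$. On each coset, the sum of the $k$-th terms of \eqref{eq:dw} factors into two absolutely convergent series. Since $E_{M_k}=E_{N_kM_k}$, we obtain
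\[
\frac\partial{\partial w}\wh\Psi_{\bm\mu}(\tau,w)=\frac1\sigma\sum_{k=1}^r\sum_{(\bm\alpha,\bm\beta)}e^{\pi iB(\bm\alpha+\bm\beta,\bm\ell)}\,
\wh\Psi_{L_k,\bm\beta,\bm0,N_kM_k}(\tau,w)\sum_{\bm n\in L_k'+\bm\alpha}B(\wh{\bm m}_k,\bm n)e(Q(\bm n)w).
\]
The innermost sum is a unary theta function in $\MM_{3/2}$, as one sees by differentiating \eqref{eq:mod} for the lattice $L_k'$ at $\bm u=\bm0$. By induction, $\wh\Psi_{L_k,\bm\beta,\bm0,N_kM_k}\in\wh\FF^{r-1}_{(n-1)/2}$. This is (d) with all $s_j=-\frac12$.
\end{proof}

We close with two comments on the integral formula.

\begin{rem}
If $\zz\in V$ and $\tau=w+it$ with $t>0$, then $\sigma$ and $\lambda$ are positive, and Theorem \ref{thm:integral} becomes
\[
\wh\Psi_{\bm\mu}(\bm z,\zz;w+it,w)=t^{-\frac n2}\int_Ve^{-\frac{2\pi}tQ(\bm z-\bm u)}g_M(\zz-\bm u)\Theta_{\bm\mu}(\bm u;w)\,d\bm u.
\]
So the completion solves the same heat equation in $(\bm z,\tau)$ as $\Theta_{\bm\mu}(\bm z;\tau)$, with the initial value at $\tau=w$ multiplied by the signs $g_M(\zz-\bm z)$.
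\end{rem}

\begin{rem}
The proofs of Theorem \ref{thm:integral} and of parts (1) and (2) of Theorem \ref{thm:main} use only that $g=g_M$ is bounded, measurable, and satisfies $g(t\bm y)=\sgn(t)^rg(\bm y)$ for real $t\ne0$. These statements therefore also hold for linearly dependent $\bm m_1,\dots,\bm m_r$, and for the even and odd parts of the indicator function of any measurable cone, polyhedral or not.
\end{rem}

\end{document}
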